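\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\numberwithin{equation}{section}

\begin{document}

\title[Multisections of genus two]{Multisections of genus two and their symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal G$ be the group of mapping classes of the central
surface of a genus two multisection that extend over all of its
handlebodies. We show that genus two multisections are standard in
every dimension greater than four, and we use a tree of doubly
primitive disks to determine $\mathcal G$ in every dimension greater
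than three. As a consequence, we complete the classification of
equivariant trisections of genus two begun by Meier and Scott.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed oriented smooth manifold of dimension $n+1$, for
$n\geq 3$. An {\it $n$-section}, or {\it multisection}, of $X$ is a
decomposition into $n$ sectors such that any $k<n$ of them intersect
in a 1-handlebody of dimension $n+2-k$, and all of them intersect in a
closed surface. The genus of this central surface is the genus of the
multisection. The case $n=3$ gives the trisections of Gay and Kirby
\cite{GK}. Those of genus two were classified by Meier and Zupan
\cite{MZ} and, in the unbalanced case, by Meier, Schirmer and Zupan
\cite{MSZ}. Two extensions of this theory have so far been classified
only up to genus one. Ben Aribi, Courte, Golla and Moussard
\cite{BCGM} introduced $n$-sections for $n\geq 4$ and listed those of
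genus at most one. Meier and Scott \cite{MS} introduced trisections
that are equivariant under a finite group and showed that those of
genus at most one are geometric. In genus two they treated the
strongly minimal and maximally symmetric actions, and left the full
classification open.

In this paper, we settle the genus two case of both problems. We
first show that, for $n\geq 4$, every $n$-section of genus two is a
connected sum of two of genus one (Theorem~\ref{standard}). Next we
intersect two of the trees of primitive disks constructed by Cho
\cite{Cho}, and we find a rule that computes the intersection. This
determines the mapping class group, or {\it Goeritz group}, of every
multisection of genus two (Theorem~\ref{groups}). The corresponding
group for the genus two Heegaard splitting of $S^3$ is known from the
work of Goeritz \cite{Go}, Scharlemann \cite{Sc}, Akbas \cite{Ak} and
Cho \cite{Cho}. We then classify the equivariant trisections of genus
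two (Theorem~\ref{actions} and Corollary~\ref{count}). In particular,
a finite group action on $S^4$, $\CP$ or $S^2\times S^2$ that admits
such a trisection is conjugate to an isometric action. The last
section compares our trees with Conway's topograph.

We write $\Sigma$ for a closed oriented surface of genus two and
$\Mod(\Sigma)$ for its orientation-preserving mapping class group.
From now on, a {\it handlebody} is a 3-dimensional handlebody with
boundary $\Sigma$, and two handlebodies are equal if the same curves
bound disks in them. The {\it diagram} of an $n$-section is the list
of the $n$ handlebodies in which $n-1$ of the sectors meet. Its
Goeritz group $\mathcal G$ is the subgroup of $\Mod(\Sigma)$ that
preserves each handlebody in the list. Curves and disks are
considered up to isotopy, and $t_c$ is the right-handed Dehn twist
about a curve $c$. The symbols $\Nbd$ and $\cl$ stand for regular
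neighborhood and closure.

\section{Handlebodies with a common disk}

Any two handlebodies $V$ and $W$ in a diagram form a Heegaard
splitting of $\#^k(S^1\times S^2)$ for some $k\in\{0,1,2\}$. Put
$d(V,W)=2-k$. These splittings are standard by Waldhausen's theorem
\cite{Wa}. In particular, $d(V,W)=0$ only if $V=W$, and if $d(V,W)=1$
then some nonseparating curve bounds a disk in both $V$ and $W$.

Given a nonseparating curve $c$, let $\Sigma_c$ be the 2-holed torus
obtained by cutting $\Sigma$ along $c$, with boundary circles $c_+$
and $c_-$. Let $T_c$ be the torus obtained by capping these circles
with disks. A handlebody in which $c$ bounds a disk is cut by that
disk into a solid torus bounded by $T_c$. The handlebody is determined
by the meridian of this solid torus, which we call its {\it slope} on
$T_c$. The first lemma is known for $S^1\times S^2$ (see \cite{CK}),
and we include a short proof.

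\begin{lemma}\label{unique}
If $V\neq W$, then at most one nonseparating curve bounds a disk in
both $V$ and $W$.
\end{lemma}

\begin{proof}
Suppose that $c$ and $c'$ are two such curves, and make them geodesics
for a hyperbolic metric. The slopes of $V$ and $W$ on $T_c$ are
different. If $c'$ were disjoint from $c$, it would therefore be
inessential in $T_c$, and so would be separating or isotopic to $c$.
Hence $c'$ meets $c$.

Take disks in $V$ bounded by $c$ and $c'$ that meet only in arcs. An
outermost subdisk of the second one meets $\Sigma$ in an arc $a$ of
$c'\cap\Sigma_c$ with both ends on one boundary circle, say $c_+$.
Closing $a$ up through the cap of $c_+$ gives a curve in $T_c$ that is
either inessential or the slope of $V$. If it is inessential, then,
since there are no bigons, $a$ cuts off an annulus from $\Sigma_c$
whose other boundary circle is $c_-$. Every arc of $c'\cap\Sigma_c$
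that starts on $c_-$ then ends on $c_+$, and so $c'$ meets $c_+$ more
often than $c_-$. This is impossible, so $a$ closes up to the slope of
$V$. In the same way, some arc $b$ of $c'\cap\Sigma_c$, with both ends
on one boundary circle, closes up to the slope of $W$.

The hyperelliptic involution preserves $c$ and $c'$, exchanges $c_+$
and $c_-$, and preserves every slope on $T_c$. So we may assume that
$b$ has its ends on $c_-$. Then $a$ and $b$ close up to disjoint
curves of different slopes in a torus, a contradiction.
\end{proof}

Now let $V\cup W=S^3$. A disk $D$ in $V$ is {\it primitive} (for $W$)
if its boundary meets the boundary of some disk in $W$, called a {\it
dual disk}, transversely in one point. Two or three disjoint and
distinct primitive disks form a {\it reducing pair} or a {\it reducing
triple}. We need the following facts from \cite[Section 2]{Cho}.
\begin{itemize}
\item A disk $D$ is primitive if and only if $\cl(V-\Nbd(D))$ is an
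unknotted solid torus. Every primitive disk belongs to a reducing
pair.
\item A reducing pair $\{D,E\}$ has unique disjoint dual disks $D'$
and $E'$ such that $D'$ misses $E$ and $E'$ misses $D$.
\end{itemize}
The curve that separates $\partial D\cup\partial D'$ from
$\partial E\cup\partial E'$ bounds a disk in both $V$ and $W$. We call
it the {\it reducing curve} of the pair.

For an integer $m$, let $V(D,m)$ be the handlebody in which
$\partial D$ and $t_{\partial E}^{\,m}(\partial E')$ bound disks. On
the torus $T_{\partial D}$, the curves $\partial E$ and $\partial E'$
are the meridian and the longitude of $\cl(V-\Nbd(D))$. So $V(D,m)$
does not depend on the choice of $E$.

\begin{lemma}\label{surgery}
Suppose that $d(V,W)=2$, $d(U,V)=1$ and $d(U,W)\in\{1,2\}$. Then
$U=V(D,m)$ for a primitive disk $D$, where $m=0$ if $d(U,W)=1$, and
$m=\pm1$ if $d(U,W)=2$.
\end{lemma}

\begin{proof}
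Let $D$ be the nonseparating disk in $V$ whose boundary bounds a disk
in $U$, and let $K\subset S^3$ be the core of $\cl(V-\Nbd(D))$. Since
$U\cup V=S^1\times S^2$, the slopes of $U$ and $V$ on $T_{\partial D}$
meet once. Thus $U\cup W$ is obtained by an integral surgery on $K$.
Only the unknot has a surgery that yields $S^1\times S^2$ \cite{Ga},
and only the unknot has a nontrivial surgery that yields $S^3$
\cite{GL}. So $K$ is unknotted and $D$ is primitive. The value of $m$
is read off from $H_1(U\cup W)=\Z/m\Z$.
\end{proof}

Lemma~\ref{surgery} can also be deduced from the classification in
\cite{MSZ}. The next lemma deals with four handlebodies.

\begin{lemma}\label{square}
Let $D$ and $E$ be primitive disks such that $V(D,0)\cup V(E,0)=S^3$.
Then $\{D,E\}$ is a reducing pair.
\end{lemma}

\begin{proof}
Put $U=V(D,0)$ and $U'=V(E,0)$. These are distinct, so $D\neq E$. We
have $d(U,U')=2$ and $d(V,U)=d(V,U')=1$. Apply Lemma~\ref{surgery} to
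the splitting $U\cup U'$ of $S^3$ and the third handlebody $V$. It
gives two disjoint nonseparating curves that bound disks in $V$, of
which the first bounds a disk in $U$ and the second bounds a disk in
$U'$. By Lemma~\ref{unique}, they are $\partial D$ and $\partial E$.
\end{proof}

\begin{theorem}\label{standard}
Let $n\geq4$. The diagram of an $n$-section of genus two is a
connected sum of two diagrams of genus one. Consequently, the
multisection is PL homeomorphic to a connected sum of two
multisections of genus one, and the manifold is PL homeomorphic to
$S^{n+1}$, $S^1\times S^n$ or $\#^2(S^1\times S^n)$. For $n\leq5$, the
same holds up to diffeomorphism.
\end{theorem}

\begin{proof}
Since $n\geq 4$, any three handlebodies $U,V,W$ of the diagram form
the diagram of a trisection of $\#^k(S^1\times S^3)$ for some $k$.
Computing the Euler characteristic from this trisection gives
$$d(U,V)+d(V,W)+d(W,U)=4-2k.$$
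If the three handlebodies are distinct, the terms on the left must be
$1$, $1$ and $2$. So among any three distinct handlebodies of the
diagram, exactly one pair has union $S^3$. No two such pairs can then
share a member. It follows that there are at most four distinct
handlebodies, and that if there are four, they fall into two such
pairs.

If there are three, they are $V$, $W$ and $V(D,0)$ by
Lemma~\ref{surgery}, and we extend $D$ to a reducing pair $\{D,E\}$.
If there are four, they are $V$, $W$, $V(D,0)$ and $V(E,0)$, and
$\{D,E\}$ is a reducing pair by Lemma~\ref{square}. In both cases each
handlebody is determined by one of $\partial D,\partial D'$ together
with one of $\partial E,\partial E'$. If there are at most two
distinct handlebodies, Waldhausen's theorem gives four curves with the
same property.

Thus the diagram is a connected sum of two diagrams on tori, each
consisting of copies of one curve or of two curves that meet once.
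These are the genus one diagrams of $S^1\times S^n$ and $S^{n+1}$
\cite[Section 4]{BCGM}. Finally, a diagram determines its multisection
up to PL homeomorphism, and up to diffeomorphism when $n\leq5$
\cite[Theorem 3.2]{BCGM}.
\end{proof}

\section{The tree of doubly primitive disks}

Let $T(V)$ be the graph whose vertices are the pairs and the triples
of disjoint, distinct, nonseparating disks in $V$, with each triple
joined to the three pairs that it contains. This graph is a tree
\cite{CM}. When $V\cup W=S^3$, let $T_W$ be the subgraph spanned by
the reducing pairs and triples. Cho proved that surgery on a primitive
disk along an outermost subdisk of another one produces only primitive
disks. He deduced that $T_W$ is a tree, and that so is its subgraph
spanned by the vertices containing a given primitive disk
\cite[Theorem 2.3, Corollaries 4.3 and 4.4]{Cho}.

We also use the following description of the group $\mathcal H_2$ of
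mapping classes that preserve $V$ and $W$ \cite{Ak},
\cite[Section 5]{Cho}. It acts transitively on the edges of $T_W$. Fix
a reducing triple $Q=\{D_1,D_2,D_3\}$, put $P=\{D_1,D_2\}$, and let
$s$ be the reducing curve of $P$. The stabilizers of $P$ and $Q$ are
\begin{align*}
\mathcal H_P&=\langle\,\alpha,\beta,\gamma\mid \alpha\text{ central},\
\alpha^2=\gamma^2=1,\ \gamma\beta\gamma=\alpha\beta\,\rangle,\\
\mathcal H_Q&=\langle\,\alpha,\gamma,\delta\mid \alpha\text{ central},\
\alpha^2=\gamma^2=\delta^3=(\gamma\delta)^2=1\,\rangle,
\end{align*}
and $\mathcal H_2$ is their free product amalgamated over
$\langle\alpha,\gamma\rangle\cong\Z_2\times\Z_2$. Here $\alpha$ is the
hyperelliptic involution, $\beta$ is a half twist about $s$ preserving
$D_1$ and $D_2$, $\gamma$ exchanges $D_1$ and $D_2$, and $\delta$
permutes the three disks cyclically. Note that
$\langle\alpha,\gamma\rangle$ is normal in $\mathcal H_P$, with
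infinite cyclic quotient generated by $\beta$. This quotient acts
simply transitively on the reducing triples that contain $P$.

Suppose that $U$ is another handlebody with $V\cup U=S^3$. A disk in
$V$ is {\it doubly primitive} if it is primitive for both $W$ and $U$.
The pairs and triples of such disks span the graph $S=T_W\cap T_U$. An
intersection of two subtrees of a tree is connected, and so we have

\begin{lemma}\label{tree}
If $S$ is not empty, it is a tree, and it is invariant under every
mapping class that preserves $V$, $W$ and $U$.
\end{lemma}

Write $t_i$ for the twist about $\partial D_i$. We say that a reducing
triple $\{D_1,D_2,D_3\}$ for $W$ has {\it weights} $(x,y,z)$ if
$$U=t_1^x\,t_2^y\,t_3^z(W).$$
The multitwist $\tau=t_1^xt_2^yt_3^z$ then preserves $V$ and the
triple, and $T_U=\tau(T_W)$. So the triple is a vertex of $S$. Its
weights determine the triples next to it.

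\begin{prop}\label{rule}
Let $Q=\{D_1,D_2,D_3\}$ have weights $(x,y,z)$, and let
$P=\{D_1,D_2\}$.
\begin{enumerate}
\item If $z=0$, then $P$ has infinite valence in $S$, and every triple
of $S$ containing $P$ has weights $(x,y,0)$.
\item If $z=\pm1$, then $P$ has valence two in $S$, and the second
triple $\{D_1,D_2,D_4\}$ containing $P$ has weights
$(x+2z,\,y+2z,\,-z)$.
\item If $|z|\geq2$, then $P$ has valence one in $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Cut $\Sigma$ along $\partial D_1\cup\partial D_2$ to get a 4-holed
sphere. Its essential nonperipheral curves are parametrized by slopes
in $\mathbb Q\cup\{\infty\}$. The reducing curve $s$ of $P$ for $W$
meets $\partial D_3$ twice, so we can give these curves the slopes
$\infty$ and $0$. The half twist $\beta$ translates slopes by $\pm1$.
Hence the disks $\beta^k(D_3)$, which complete $P$ to a reducing
triple for $W$, are exactly those of integral slope.

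The twists $t_1$ and $t_2$ fix every slope. After changing the sign of
the coordinate if necessary, $t_3$ acts by $k\mapsto k/(1+2k)$. So the
disks that complete $P$ to a reducing triple for $U$ are those of
slope
$$\frac{k}{1+2zk},\qquad k\in\Z .$$
This fraction is in lowest terms, and so it is an integer exactly when
$zk=0$ or $zk=-1$. This gives the three valences. When $z=0$ the
equation $U=t_1^xt_2^y(W)$ does not involve the third disk, which
proves the rest of (1).

Let $z=\pm1$. The second triple comes from $k=-z$, so $\partial D_4$
has slope $z$. The maps $t_3^z$ and $t_4^z$ act on slopes by the
matrices
$$\begin{pmatrix}1&0\\2z&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}3&-2z\\2z&-1\end{pmatrix}.$$
Thus $t_4^zt_3^z$ fixes $s$, while $t_3^zt_4^z$ does not. The curves
$s$, $\partial D_3$ and $\partial D_4$ pairwise meet twice. By the
lantern relation, the product of their twists in one of the two cyclic
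orders is $t_1^2t_2^2$. The computation just made decides the order,
and gives
$$t_4^z\,t_3^z=(t_1t_2)^{2z}\,t_s^{-z}.$$
Since $s$ bounds a disk in $W$, we have $t_s(W)=W$. Therefore
$U=t_1^{x+2z}\,t_2^{y+2z}\,t_4^{-z}(W)$.
\end{proof}

In case (2) we say that the second triple is obtained by {\it
replacing} the disk of weight $z$. Replacing the new disk returns us
to the first triple.

\begin{cor}\label{fixed}
Let $Q=\{D_1,D_2,D_3\}$ have weights $(1,1,0)$, $(1,-1,0)$ or
$(1,1,-1)$. Then every mapping class that preserves $V$, $W$ and $U$
preserves $P=\{D_1,D_2\}$.
\end{cor}

\begin{proof}
By Lemma~\ref{tree}, we reach all of $S$ by applying
Proposition~\ref{rule} repeatedly, moving away from $P$. We list
weights without regard to order, and $e$ denotes $\pm1$.

In the first case, all triples next to $P$ have weights $(1,1,0)$.
Replacing a disk of weight $1$ gives weights $(-1,3,2)$, where $-1$ is
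the weight of the new disk. No further triple can be reached. So $P$
is the only vertex of infinite valence in $S$.

In the second case, all triples next to $P$ have weights $(1,-1,0)$.
If a triple has weights $(e,-e,w)$, replacing the first disk gives
weights $(-e,e,w+2e)$, where $-e$ is the weight of the new disk. So
the remaining triples lie on rays, along which the weights are
$(-e,e,2je)$ for $j=1,2,\dots$. Again $P$ is the only vertex of
infinite valence.

In the third case, there are two triples next to $P$, with weights
$(e,e,-e)$ for the two values of $e$. By the same computation, the
remaining triples lie on four rays, along which the weights are
$(-e,e,(2j+1)e)$ for $j=1,2,\dots$. So the two triples next to $P$ are
the only ones that have no neighbor of valence one, and $P$ is their
common neighbor.
\end{proof}

\section{Presentations of the Goeritz groups}

Keep the notation of Section 3, and put
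$W(x,y,z)=t_1^xt_2^yt_3^z(W)$. The group $\mathcal G$ depends only on
the set of distinct handlebodies in a diagram.

\begin{theorem}\label{groups}
Let $n\geq3$. Up to a homeomorphism of $\Sigma$, possibly reversing
orientation, the set of handlebodies in the diagram of an $n$-section
of genus two is of one of the following types. In each case we give
the manifold $X$ when $n=3$, up to orientation, and the Goeritz group.
\begin{enumerate}
\item One handlebody. Then $X=\#^2(S^1\times S^3)$, and $\mathcal G$
is the handlebody group.
\item Two or three handlebodies, with $d=1$ for each pair. Then
$X=S^1\times S^3$ or $(S^1\times S^3)\#\CP$, and
$\mathcal G\cong\Z\times\Z_2\times(\Z_2*\Z_2*\Z_2)$.
\item $\{V,W\}$. Then $X=S^4$ and $\mathcal G=\mathcal H_2$.
\item $\{V,W,V(D_3,m)\}$ with $m=0$ or $\pm1$. Then $X=S^4$ or $\CP$,
and
$\mathcal G=\langle\alpha\rangle\times
(\langle\delta\beta\delta^{-1}\rangle*\langle\gamma\rangle)
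\cong\Z_2\times(\Z*\Z_2)$.
\item $\{V,W,V(D_1,0),V(D_2,0)\}$. Then $n\geq4$ and
$\mathcal G=\langle\alpha,\beta\rangle\cong\Z_2\times\Z$.
\item $\{V,W,W(1,-1,0)\}$. Then $X=\CP\#\CPb$ and
$\mathcal G=\langle\alpha,\beta\rangle\cong\Z_2\times\Z$.
\item $\{V,W,W(1,1,0)\}$. Then $X=\CP\#\CP$ and
$\mathcal G=\mathcal H_P$.
\item $\{V,W,W(1,1,-1)\}$. Then $X=S^2\times S^2$ and
$\mathcal G=\langle\alpha,\gamma\rangle\cong\Z_2\times\Z_2$.
\end{enumerate}
In particular, $\mathcal G$ is always finitely presented.
\end{theorem}

\begin{proof}
We first compute the groups. The handlebody group is finitely
presented by \cite{Wj}. For two handlebodies with $d=1$, the group is
the genus two Goeritz group of $S^1\times S^2$, which has the stated
form by the presentation of Cho and Koda \cite{CK}. Three handlebodies
with $d=1$ for each pair form the connected sum of the genus one
diagrams of $S^1\times S^3$ and $\pm\CP$ \cite{MZ}. So one
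nonseparating curve $c$ bounds a disk in all three. A mapping class
that preserves two of them preserves $c$, by Lemma~\ref{unique}, and
preserves two slopes on $T_c$. It then acts on $H_1(T_c)$ by $\pm I$,
and so it preserves the third handlebody as well.

By Lemma~\ref{unique} and the definition of $V(D,m)$, an element of
$\mathcal H_2$ preserves $V(D,m)$ if and only if it preserves $D$.
This gives (5), and shows that in (4) the group is the stabilizer of
$D_3$. That stabilizer acts on the subtree of $T_W$ spanned by the
vertices containing $D_3$. The quotient is a single edge, because
$\mathcal H_2$ is transitive on reducing triples and $\mathcal H_Q$
induces all permutations of $Q$. The vertex groups at $Q$ and
$\delta(P)$ are $\langle\alpha,\gamma\rangle$ and
$\langle\alpha,\delta\beta\delta^{-1}\rangle$, and the edge group is
$\langle\alpha\rangle$. So (4) follows from Bass--Serre theory
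\cite{Se}.

In (6), (7) and (8) we have $\mathcal G\subset\mathcal H_P$ by
Corollary~\ref{fixed}. Any element of $\mathcal H_P$ that commutes
with the defining multitwist lies in $\mathcal G$. In (7) this applies
to $\alpha$, $\beta$ and $\gamma$. In (6) it applies to $\alpha$ and
$\beta$, which generate a subgroup of index two. But $\gamma$ takes
$W(1,-1,0)$ to $W(-1,1,0)$. These handlebodies differ, since the
curves $t_1(\partial D_1')$ and $t_1^{-1}(\partial D_1')$, which bound
disks in them, have algebraic intersection number $\pm2$. In (8) it
applies to $\alpha$ and $\gamma$. In this case $\mathcal G$ preserves
the set of the two triples of $S$ that contain $P$, so its image in
$\mathcal H_P/\langle\alpha,\gamma\rangle\cong\Z$ is trivial.

It remains to see that the list is complete. For $n\geq4$ this was
shown in the proof of Theorem~\ref{standard}. For $n=3$,
Lemma~\ref{surgery} leaves only the case of three handlebodies with
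$d=2$ for each pair. Meier and Zupan \cite{MZ} showed that there are
exactly three such diagrams up to homeomorphism. Two are the connected
sums of genus one diagrams for $\CP\#\CPb$ and $\CP\#\CP$, which are
(6) and (7). The third is a diagram of $S^2\times S^2$.

To identify it, we may take $W=F\times[-1,1]$, where $F$ is a pair of
pants in a 2-sphere in $S^3$ and $D_1,D_2,D_3$ are its complementary
disks. Then $W\cup W(1,1,-1)$ is an open book with page $F$, whose
monodromy is a product of boundary twists with exponents
$\pm(1,1,-1)$. This is a circle bundle over $S^2$ with Euler number
$\pm1$, that is, $S^3$. So (8) is a diagram with $d=2$ for each pair.
Its Goeritz group is finite, while those of (6) and (7) are infinite.
Hence it is the diagram of $S^2\times S^2$.
\end{proof}

\section{Equivariant trisections of genus two}

Let a finite group $G$ act on a 4-manifold $X$ smoothly, faithfully
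and preserving orientation. Following \cite{MS}, a trisection of $X$
is {\it equivariant} if each sector is invariant and {\it linearly
parted}. This means that an invariant system of 3-balls cuts the
sector into 4-balls, and that the stabilizer of each of these balls
acts linearly on it. Two equivariant trisections are {\it equivalent}
if an orientation-preserving diffeomorphism matches their sectors in
order and conjugates one group to the other. Meier and Scott proved
that an equivariant trisection is determined by an invariant diagram.
We use their result in the following form.

\begin{theorem}[\cite{MS}]\label{spine}
Two $G$-equivariant trisections are $G$-diffeomorphic if there is a
$G$-diffeomorphism between their central surfaces that takes the three
handlebodies of the first to those of the second.
\end{theorem}

Call an action {\it standard} if it arises as follows. Start with an
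isometric action on a disjoint union of copies of $S^4$, $\pm\CP$ and
$S^2\times S^2$, with their usual metrics. Remove an invariant finite
family of small balls, possibly empty, and glue the boundary spheres
in pairs by an equivariant family of linear maps.

We will need two families of examples. Every finite subgroup of
$SO(3)$ acts on $S^4\subset\mathbb R^3\times\mathbb R^2$ and preserves
the genus zero trisection pulled back from a tripod in $\mathbb R^2$.
Next, let $\Gamma=(S^1\times S^1)\rtimes\Z_2$ act on
$S^4\subset\mathbb C^2\times\mathbb R$ and on $\CP$ by diagonal
unitary matrices and complex conjugation. The orbit spaces are a bigon
and a triangle. The genus one trisections of these manifolds are
pulled back from tripods in the orbit spaces. Their sectors are copies
of $D^2\times D^2$ or $S^1\times D^2\times I$ with the obvious
actions, so they are equivariant for every finite subgroup of
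$\Gamma$. On the central torus, $\Gamma$ is the group of maps
$v\mapsto\pm v+v_0$.

\begin{theorem}\label{actions}
Fix a trisection of genus two, with Goeritz group $\mathcal G$. The
equivalence classes of equivariant trisections with this underlying
trisection correspond bijectively to the conjugacy classes of finite
subgroups of $\mathcal G$. All of these actions are standard. If the
manifold is $S^4$, $\pm\CP$ or $S^2\times S^2$, they are conjugate to
isometric actions.
\end{theorem}

\begin{proof}
Given an equivariant trisection, $G$ preserves $\Sigma$, its
orientation and the three handlebodies. An element that fixes $\Sigma$
pointwise acts trivially on its normal bundle, and so is the identity.
Hence $G$ embeds in $\mathcal G$, and the conjugacy class of its image
depends only on the equivalence class. Two finite groups of
diffeomorphisms of $\Sigma$ with the same image in $\Mod(\Sigma)$ are
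conjugate by a diffeomorphism isotopic to the identity. So
Theorem~\ref{spine} shows that the correspondence is injective. It is
now enough to realize each finite subgroup $G$ of $\mathcal G$, up to
conjugacy, by an action of the stated kind. We go through the types of
Theorem~\ref{groups}.

Consider first types (1), (2), (6) and (7). Here $G$ preserves a
multicurve $c$ whose components bound disks in all three handlebodies.
In (1) it is the boundary of a vertex of the tree $T(V)$ fixed by $G$.
In (2) it is the curve of Lemma~\ref{unique}, and in (6) and (7) it is
$s$. Realize $G$ by isometries of a hyperbolic metric \cite{Ke} and
make $c$ geodesic. Cutting along $c$ and capping with disks gives an
action of $G$ on a surface $\Sigma_0$, whose components carry
trisection diagrams. They are spheres in (1), and tori with at least
two distinct slopes in the other types.

The stabilizer of a sphere acts as a subgroup of $SO(3)$. The
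stabilizer of a torus preserves a flat metric and two slopes, so it
acts as a subgroup of $\Gamma$. The examples above therefore give an
isometric action of $G$ on a disjoint union of copies of $S^4$ and
$\pm\CP$, with an equivariant trisection whose central surface is
$\Sigma_0$. At the center $p$ of a cap, the tangent space is
$T_p\Sigma_0\oplus\mathbb R^2$, and the stabilizer of $p$ acts
trivially on $\mathbb R^2$. Remove small balls about these centers.
Glue the boundary spheres in pairs, using the identifications along
$c$ on the first summand and the identity on the second. Each sector
changes by equivariant boundary connected sums, and so remains
linearly parted. The central surface becomes $\Sigma$, with the given
action and handlebodies.

In type (3), $G$ fixes a vertex of $T_W$. The finite subgroups of
$\mathcal H_P$ lie in $\langle\alpha,\gamma\rangle$, so $G$ is
conjugate into $\mathcal H_Q$, which has order twelve. Take $V$ to be
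a neighborhood of the theta curve formed by three equally spaced
meridians of a great 2-sphere in $S^3$. Each of the twelve symmetries
of this curve in the 2-sphere extends to a rotation of $S^3$, and
these rotations realize $\mathcal H_Q$. Suspend this action to $S^4$.
The handlebodies $V$ and $W$, together with a copy of $W$ pushed
equivariantly into one hemisphere, define the required trisection.

In type (4), $G$ is conjugate into $\langle\alpha,\gamma\rangle$, so
it suffices to find one example with a group of order four. Take the
genus one trisection of $S^4$ or $\pm\CP$ with solid tori
$V_0,W_0,U_0$ of slopes $\mu$, $\lambda$ and $t_\mu^m(\lambda)$, where
$\mu$ and $\lambda$ meet once. Write
$W_0=\{(u,v)\in\mathbb C^2:|u|=1,\ |v|\leq1\}$. Complex conjugation
and $(u,v)\mapsto(u,-v)$ generate a subgroup of $\Gamma$ of order
four, which preserves the boundary parallel arc
$\eta=\{1\}\times[-1,1]$. Add an invariant neighborhood of $\eta$ to
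the 4-ball sector bounded by $V_0\cup U_0$. That sector gains a
1-handle on which the action is linear, and the other two sectors are
unchanged up to equivariant diffeomorphism. This is the stabilization
of \cite{GK}, and its diagram is $(V,W,V(D_3,m))$.

In type (8), it again suffices to find one example with a group of
order four. We modify the genus one decomposition of $S^2\times S^2$
into four balls, as in \cite{IN}. Regard $S^2$ as the unit sphere in
$\mathbb C\times\mathbb R$, and let $h_1,h_2$ be the height functions
on the two factors. Let $G$ be generated by the exchange of the
factors and by complex conjugation on both. The signs of $h_1$ and
$h_2$ divide $S^2\times S^2$ into four balls $Y_{\pm\pm}$, which meet
along the torus $T=\{h_1=h_2=0\}$. Let $R$ be a small square
$|h_1|,|h_2|\leq\epsilon$, so that $T\times R$ is an invariant
neighborhood of $T$. Let $\Delta\subset T$ be an invariant disk about
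the fixed point $(1,1)$, and put $T'=\cl(T-\Delta)$.

Outside $T\times R$, assign $Y_{++}$ to a sector $X_1$, assign
$Y_{--}$ to $X_2$, and assign $Y_{+-}\cup Y_{-+}$ to $X_3$. Assign
$\Delta\times R$ to $X_3$, and divide $T'\times R$ between $X_1$ and
$X_2$ according to the sign of $h_1+h_2$. The sectors $X_1$ and $X_2$
differ from $Y_{++}$ and $Y_{--}$ by adding and removing invariant
collars of parts of the boundary, so they are balls with linear
actions. The sector $X_3$ consists of two balls joined by the 1-handle
$\Delta\times R$, and it is linearly parted. The intersection
$X_1\cap X_2\cong T'\times I$ is a handlebody of genus two. In each of
$\partial X_1$ and $\partial X_2$ it is a neighborhood of a punctured
Heegaard torus, so its complements $X_1\cap X_3$ and $X_2\cap X_3$ are
handlebodies of genus two as well. Thus we have an equivariant
trisection of genus two.

Finally, $S^4$, $\pm\CP$ and $S^2\times S^2$ occur only in types (3),
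(4) and (8), and in those types our actions are isometric.
\end{proof}

In type (1), the equivariant trisections correspond to the finite
subgroups of the handlebody group, that is, to the
orientation-preserving finite group actions on a handlebody of genus
two (see \cite{KM}). In the other types we can count them directly.

\begin{cor}\label{count}
For a trisection of type {\rm(2)}, {\rm(3)}, {\rm(4)}, {\rm(6)},
{\rm(7)} or {\rm(8)}, the number of equivalence classes of equivariant
trisections with nontrivial group is $10$, $8$, $4$, $1$, $3$ or $4$
respectively.
\end{cor}

\begin{proof}
A finite subgroup of a free or amalgamated product is conjugate into a
factor. In (2) we get the central subgroup of order two, and three
further subgroups for each of the three free factors. In (4) and (8)
we get $\langle\alpha\rangle$, $\langle\gamma\rangle$,
$\langle\alpha\gamma\rangle$ and $\langle\alpha,\gamma\rangle$, and no
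two of these are conjugate. In (6) we get only $\langle\alpha\rangle$.
In (7) we get the same four subgroups as in (8), but $\beta$
conjugates $\gamma$ to $\alpha\gamma$.

In (3) we get the three classes of (7), together with the five
subgroups
$$\langle\delta\rangle,\quad\langle\alpha,\delta\rangle,\quad
\langle\gamma,\delta\rangle,\quad\langle\alpha\gamma,\delta\rangle,
\quad\mathcal H_Q.$$
Each of these five is normal in $\mathcal H_Q$ and has $Q$ as its only
fixed vertex in $T_W$. So no two of them are conjugate.
\end{proof}

\section{Conway's topograph}

The rule of Proposition~\ref{rule} has a classical counterpart. Conway
\cite{Co} studies an integral binary quadratic form on a trivalent
tree, the {\it topograph}. Its vertices are the triples $v_1,v_2,v_3$
of vectors that generate $\Z^2$ and have sum zero, taken up to order
and a common sign. Each vertex carries the three numbers
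$-v_i\cdot v_j$, for $i\neq j$. Passing to an adjacent vertex changes
them by
$$(x,y,z)\longmapsto(x+2z,\,y+2z,\,-z),$$
which is the formula that we obtained from the lantern relation. The
triples $(1,1,0)$, $(1,-1,0)$ and $(1,1,-1)$ belong to the
intersection forms of $\CP\#\CP$, $\CP\#\CPb$ and $S^2\times S^2$.

The tree $S$ differs from the topograph in two ways. It stops at every
edge with $|z|\geq2$, and it branches infinitely at every edge with
$z=0$. The branching detects connected sums. Indeed, suppose that a
separating essential curve bounds a disk in $V$, $W$ and $U$. Then it
is the reducing curve of one pair of disks in $V$ for both $W$ and
$U$. The two sets of integral slopes in the proof of
Proposition~\ref{rule} coincide, so this pair has infinite valence in
$S$. By the proof of Corollary~\ref{fixed}, the genus two trisections
of $\CP\#\CP$ and $\CP\#\CPb$ therefore split as connected sums along
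exactly one curve.

\begin{thebibliography}{99}

\bibitem{Ak} E. Akbas, {\it A presentation for the automorphisms of
the 3-sphere that preserve a genus two Heegaard splitting}, Pacific J.
Math. {\bf 236} (2008), 201--222.

\bibitem{BCGM} F. Ben Aribi, S. Courte, M. Golla and D. Moussard, {\it
Multisections of higher-dimensional manifolds}, arXiv:2303.08779.

\bibitem{Cho} S. Cho, {\it Homeomorphisms of the 3-sphere that
preserve a Heegaard splitting of genus two}, Proc. Amer. Math. Soc.
{\bf 136} (2008), 1113--1123.

\bibitem{CK} S. Cho and Y. Koda, {\it The genus two Goeritz group of
$S^2\times S^1$}, Math. Res. Lett. {\bf 21} (2014), 449--460.

\bibitem{CM} S. Cho and D. McCullough, {\it The tree of knot tunnels},
Geom. Topol. {\bf 13} (2009), 769--815.

\bibitem{Co} J. H. Conway, {\it The sensual (quadratic) form}, Carus
Math. Monogr. 26, Math. Assoc. America, 1997.

\bibitem{Ga} D. Gabai, {\it Foliations and the topology of
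3-manifolds. III}, J. Differential Geom. {\bf 26} (1987), 479--536.

\bibitem{GK} D. Gay and R. Kirby, {\it Trisecting 4-manifolds}, Geom.
Topol. {\bf 20} (2016), 3097--3132.

\bibitem{Go} L. Goeritz, {\it Die Abbildungen der Brezelfl\"ache und
der Vollbrezel vom Geschlecht 2}, Abh. Math. Sem. Univ. Hamburg
{\bf 9} (1933), 244--259.

\bibitem{GL} C. McA. Gordon and J. Luecke, {\it Knots are determined
by their complements}, J. Amer. Math. Soc. {\bf 2} (1989), 371--415.

\bibitem{IN} G. Islambouli and P. Naylor, {\it Multisections of
4-manifolds}, arXiv:2010.03057.

\bibitem{KM} J. Kalliongis and A. Miller, {\it Equivalence and strong
equivalence of actions on handlebodies}, Trans. Amer. Math. Soc.
{\bf 308} (1988), 721--745.

\bibitem{Ke} S. Kerckhoff, {\it The Nielsen realization problem}, Ann.
of Math. (2) {\bf 117} (1983), 235--265.

\bibitem{MSZ} J. Meier, T. Schirmer and A. Zupan, {\it Classification
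of trisections and the Generalized Property R Conjecture}, Proc. Amer.
Math. Soc. {\bf 144} (2016), 4983--4997.

\bibitem{MS} J. Meier and E. Scott, {\it Equivariant trisections for
group actions on four-manifolds}, arXiv:2501.17999.

\bibitem{MZ} J. Meier and A. Zupan, {\it Genus-two trisections are
standard}, Geom. Topol. {\bf 21} (2017), 1583--1630.

\bibitem{Sc} M. Scharlemann, {\it Automorphisms of the 3-sphere that
preserve a genus two Heegaard splitting}, Bol. Soc. Mat. Mexicana (3)
{\bf 10} (2004), 503--514.

\bibitem{Se} J.-P. Serre, {\it Trees}, Springer-Verlag, 1980.

\bibitem{Wj} B. Wajnryb, {\it Mapping class group of a handlebody},
Fund. Math. {\bf 158} (1998), 195--228.

\bibitem{Wa} F. Waldhausen, {\it Heegaard-Zerlegungen der 3-Sph\"are},
Topology {\bf 7} (1968), 195--203.

\end{thebibliography}

\end{document}
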